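# Geodesic uniformization for symmetric diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kajino and Murugan proved that a doubling space with the elliptic Harnack inequality satisfies the parabolic Harnack inequality with any walk dimension $\beta>2$, after a time change and a quasisymmetric change of metric. We show that the new metric can be chosen geodesic, so that the heat kernel has matching upper and lower sub-Gaussian bounds at all distances. The function $r^\beta$ can be replaced by any scale function with a lower exponent greater than two, and this range is optimal. If the conformal walk dimension is attained, then exactly the scale functions of at least quadratic growth occur. We also prove that every complete doubling space of bounded turning is quasisymmetric to a geodesic space, and we extend the uniformization to $p$-energies for all $p\in(1,\infty)$.

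## 1 Introduction

*How precise can the heat kernel bounds of a diffusion be made by changing its clock and the metric of its state space?*

We study this question for symmetric diffusions on doubling metric spaces that satisfy the elliptic Harnack inequality (EHI). Barlow and Murugan [BM], and Barlow, Chen and Murugan [BCM], showed that a time change and a quasisymmetric change of metric then produce the parabolic Harnack inequality $\mathrm{PHI}(\beta)$ for some $\beta$. The infimum of these $\beta$ is the *conformal walk dimension* $d_{\rm cw}$. Kajino and Murugan [KM, Theorem 2.10] proved that $d_{\rm cw}=2$, and they gave examples where the infimum is not attained.

The inequality $\mathrm{PHI}(\beta)$ bounds the heat kernel from below only near the diagonal. The classical estimates on fractals are stronger. They have the form
$$
p_t(x,y)\asymp \frac{1}{m(B(x,t^{1/\beta}))}\exp\Big(-c\Big(\frac{d(x,y)^\beta}{t}\Big)^{\frac1{\beta-1}}\Big)\qquad\text{for all }x,y,t, \tag{1.1}
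$$
with different values of $c$ in the two bounds. By [Mu1, Theorem 2.11], (1.1) forces the chain condition, so $d$ must be bi-Lipschitz to a geodesic metric. The metrics allowed in [KM] need not have this property. For example, Brownian motion on $\mathbb R$ with the metric $|x-y|^{2/\beta}$, $\beta>2$, satisfies $\mathrm{PHI}(\beta)$ but not (1.1).

Our first main result (Theorem 2.4) is that EHI always leads to (1.1), in a geodesic metric and for every $\beta>2$. More generally, one can prescribe any space-time scaling $\Psi$ that grows at least like a power greater than two.

Our second result (Theorem 2.5) treats the endpoint. If $d_{\rm cw}$ is attained, the possible $\Psi$ are exactly those of at least quadratic growth. On a self-similar set where it is not attained, they are exactly those of Theorem 2.4. For instance, $\Psi(r)=r^2/\log(e+1/r)$ occurs on the two-dimensional Sierpiński gasket but not on the three-dimensional one. Murugan [Mu2] constructed spaces with prescribed sub-Gaussian estimates. Here the space and the energy are given in advance.

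The proofs need a result in metric geometry (Theorem 2.6): every complete doubling space of bounded turning is quasisymmetric to a geodesic space, with an arbitrarily small increase in dimension. Bonk and Meyer [BoM] proved such a theorem for trees. Finally, Theorem 2.8 extends the uniformization to the $p$-energies of [EM, EB].

Several tools are borrowed. Describing a metric by weights at all scales goes back to [KL, Car] and is the method of [KM]. Building doubling measures by redistributing mass goes back to [VK]. We use the quasi-arc theorem of Tukia [Tu], in the form given by Mackay [Mac], and our blow-up argument follows [KM, Section 6.2].

The main new ingredient is a network of *disjoint* arcs whose lengths are preserved exactly at every later scale. Disjointness avoids the errors that would accumulate at junctions. The gaps between arcs are bridged by smaller arcs.

**Notation 1.1.** We write $A\lesssim B$ if $A\le CB$ for an inessential constant $C$, and $A\asymp B$ if also $B\lesssim A$. Balls are open. The convex hull of $E\subset\mathbb R$ is $\operatorname{conv}E$. All spaces have at least two points.

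## 2 Framework and results

### 2.1 MMD spaces and heat kernel estimates

We follow the terminology of [KM, Section 2]. An *MMD space* $(X,d,m,\mathcal E,\mathcal F)$ is a metric space with relatively compact balls, a Radon measure $m$ of full support, and a strongly local regular Dirichlet form on $L^2(X,m)$. A measure is *admissible* if it is a smooth Radon measure of full quasi-support. Such a measure $\mu$ defines a time-changed form $(\mathcal E^\mu,\mathcal F^\mu)$, with the same capacities between sets. The set of metrics quasisymmetric to $d$ is $\mathcal J(X,d)$. Volume doubling is abbreviated VD.

A *scale function* is a homeomorphism $\Psi$ of $[0,\infty)$ such that, for some $1<\beta_1\le\beta_2$,
$$(R/r)^{\beta_1}\lesssim \Psi(R)/\Psi(r)\lesssim (R/r)^{\beta_2}\qquad(0<r\le R).$$
We say that $\Psi$ *has lower exponent* $\beta$ if $\Psi(R)/\Psi(r)\gtrsim(R/r)^\beta$ for $0<r\le R$. When $X$ is bounded, this is required only for $R\le1$.

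Put $I(R,t)=\sup_{r>0}(R/r-t/\Psi(r))$. The condition $\mathrm{HKE}_f(\Psi)$ says that a heat kernel exists and that, for all $t>0$ and almost all $x,y$,
$$
\frac{c\,e^{-CI(Cd(x,y),t)}}{m(B(x,\Psi^{-1}(t)))}\le p_t(x,y)\le\frac{C\,e^{-cI(cd(x,y),t)}}{m(B(x,\Psi^{-1}(t)))}.
$$
For $\Psi(r)=r^\beta$ this is (1.1). In $\mathrm{HKE}(\Psi)$, the lower bound is required only for $d(x,y)\le c\Psi^{-1}(t)$.

The condition $\mathrm{cap}(\Psi)$ says that $\operatorname{Cap}(B(x,r),B(x,2r)^c)\asymp m(B(x,r))/\Psi(r)$ for $r<c\operatorname{diam}X$. Under EHI and metric doubling, the factor $2$ can be replaced by any constant greater than $1$ [KM, Lemma 4.11]. We write $\mathrm{PHI}(\beta)$, and so on, when $\Psi(r)=r^\beta$.

We use the following known results.

**Theorem 2.1** ([KM, Theorem 4.5 and Remark 4.6], [BGK, Theorem 3.2]). *For an MMD space and a scale function $\Psi$, the following are equivalent: $\mathrm{PHI}(\Psi)$; VD, EHI and $\mathrm{cap}(\Psi)$; VD and $\mathrm{HKE}(\Psi)$. They imply the conditions $\mathrm{PI}_2(\Psi)$ and $\mathrm{cap}_2(\Psi)$ of Definition 2.7 on $\mathcal F\cap C_c(X)$. If $d$ is geodesic, they also imply $\mathrm{HKE}_f(\Psi)$.*

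**Proposition 2.2** ([KM, Lemma 4.8, Propositions 4.12 and 4.14]). *Let $\theta\in\mathcal J(X,d)$.*

(a) *EHI is preserved when $(d,m)$ is replaced by $(\theta,\mu)$ with $\mu$ admissible, and conversely.*

(b) *Suppose that $\mathrm{PHI}(\beta_0)$ holds. If $r=\theta(x,y)\in(0,c\operatorname{diam}_\theta X)$, then*
$$\operatorname{Cap}(B_\theta(x,r),B_\theta(x,2r)^c)\asymp m(B_d(x,d(x,y)))/d(x,y)^{\beta_0}.$$

(c) *In the situation of (b), a Borel measure $\mu$ is admissible if, for some $\beta>2$, these capacities are comparable to $\mu(B_\theta(x,r))/r^\beta$.*

We also use standard facts from [Hei, Chapters 10, 11 and 13]. A quasisymmetry of a connected space has power-type distortion and maps balls to sets comparable to balls. It preserves metric doubling and doubling measures.

### 2.2 Main results

**Definition 2.3.** An MMD space *realizes* $\Psi$ if there are a geodesic metric $\theta\in\mathcal J(X,d)$ and an admissible measure $\mu$ such that $(X,\theta,\mu,\mathcal E^\mu,\mathcal F^\mu)$ satisfies VD and $\mathrm{HKE}_f(\Psi)$.

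**Theorem 2.4** (Geodesic uniformization). *For an MMD space the following are equivalent.*

(a) *It satisfies the metric doubling property and EHI.*

(b) *It realizes some scale function.*

(c) *It realizes $r^\beta$ for every $\beta>2$.*

(d) *It realizes every scale function that has a lower exponent greater than $2$.*

By Theorem 2.1, (c) contains the inequality $d_{\rm cw}\le 2$ of [KM].

**Theorem 2.5** (The range of scale functions). *Let an MMD space satisfy the metric doubling property and EHI.*

(a) *If $d_{\rm cw}$ is attained, the space realizes $\Psi$ if and only if $\Psi$ has lower exponent $2$.*

(b) *Suppose that the space is a post-critically finite self-similar set or a generalized Sierpiński carpet, as in [KM, Sections 6.1 and 6.4], and that $d_{\rm cw}$ is not attained. Then it realizes $\Psi$ if and only if $\Psi$ has a lower exponent greater than $2$.*

Part (a) applies to $\mathbb R^n$ and to the two-dimensional gasket. Part (b) applies to the Vicsek set and to the gaskets of dimension at least three. See [KM, Corollary 6.30, Theorems 6.33 and 6.35]. Thus the range in Theorem 2.4(d) is optimal.

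A metric space has *bounded turning* if any two points $x,y$ lie in a continuum of diameter at most $Cd(x,y)$.

**Theorem 2.6** (Geodesic metrics in the conformal gauge). *Let $(X,d)$ be complete, doubling and of bounded turning, and let $s\in(0,1)$. There is a geodesic metric $\theta\in\mathcal J(X,d)$ such that*
$$
\frac{\theta(x,y)}{\theta(x,z)}\lesssim\Big(\frac{d(x,y)}{d(x,z)}\Big)^s\qquad\text{whenever }0<d(x,y)\le d(x,z). \tag{2.1}
$$

Bounded turning is necessary, since it is a quasisymmetric invariant. By (2.1), the Assouad dimension of $\theta$ is at most $1/s$ times that of $d$. So the conformal Assouad dimension of such a space can be computed using geodesic metrics only.

**Definition 2.7.** Let $p\in(1,\infty)$, and let $X$ be a proper metric space. A *local $p$-energy* consists of a uniformly dense subspace $\mathcal C\subset C_c(X)$ and finite Borel measures $\Gamma\langle f\rangle$, $f\in\mathcal C$, with these properties:

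- For each Borel set $A$, the map $f\mapsto\Gamma\langle f\rangle(A)^{1/p}$ is a seminorm.
- If $g$ is $1$-Lipschitz and $g(0)=0$, then $g\circ f\in\mathcal C$ and $\Gamma\langle g\circ f\rangle\le\Gamma\langle f\rangle$.
- $\Gamma\langle f\rangle$ vanishes on every open set where $f$ is constant.

Put $\mathcal E(f)=\Gamma\langle f\rangle(X)$. Given a measure $m$, consider the following conditions, for all balls $B=B(x,r)$ with $r\le\operatorname{diam}X$.

- $\mathrm{PI}_p(\Psi)$: $\int_B|f-f_B|^p\,dm\lesssim\Psi(r)\,\Gamma\langle f\rangle(B(x,Ar))$ for all $f\in\mathcal C$, with $A\ge1$ fixed.
- $\mathrm{cap}_p(\Psi)$: some $\varphi\in\mathcal C$ equals $1$ on $B$, vanishes off $B(x,2r)$, and satisfies $\mathcal E(\varphi)\lesssim m(B)/\Psi(r)$.

The compactly supported continuous functions in a regular local $p$-Dirichlet space [EM, EB] form an example. This includes every MMD space, with $p=2$.

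**Theorem 2.8** (Nonlinear energies). *Suppose that a local $p$-energy satisfies $\mathrm{PI}_p(\beta_0)$ and $\mathrm{cap}_p(\beta_0)$ for some $\beta_0>0$ and some doubling measure $m$. Let $\Psi$ have a lower exponent greater than $p$. Then there are a geodesic metric $\theta\in\mathcal J(X,d)$ and a doubling measure $\mu$ for which the same energy satisfies $\mathrm{PI}_p(\Psi)$ and $\mathrm{cap}_p(\Psi)$.*

These conditions cannot hold for a power below $p$ (Remark 6.2). In this sense the conformal $p$-walk dimension equals $p$.

### 2.3 Outline of the proofs

Section 3 constructs the network of arcs. In Section 4 we lower a snowflake metric along the arcs so that they become rectifiable, which gives Theorem 2.6. In Section 5 we start from a geodesic metric and deform it until a measure with the prescribed scaling exists, keeping the lengths of the arcs fixed. Section 6 combines these two steps. Section 7 treats $p$-energies.

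## 3 Networks of arcs and gauges

In this section $(X,d)$ is complete, doubling and of bounded turning. If it is bounded, we normalize its diameter to be $1$. Fix $x_0\in X$. Choose $\alpha$ so that a $t$-separated subset of a ball of radius $Rt$, $R\ge1$, has $\lesssim R^\alpha$ points.

By [Mac, Corollary 1.2], there is $\lambda\ge1$ such that any two points are joined by a *$\lambda$-quasi-arc*. This is an arc $\gamma$ with $\operatorname{diam}\gamma[u,v]\le\lambda d(u,v)$ for all $u,v\in\gamma$. Following such an arc through a net and erasing loops gives:
$$
\text{if } d(x,y)\le Rt,\text{ then a chain of }\lesssim R^\alpha\text{ steps of size}\le t\text{ joins }x\text{ to }y\text{ in }B(x,CRt). \tag{3.1}
$$

Let $a$ be a large integer, and put
$$r_n=a^{-n},\qquad L=\log a,\qquad \varrho_n=L^2r_n .$$
Constants in $\lesssim$ do not depend on $a$, while those in $\lesssim_a$ may. We write $A\preceq B$ if $A\lesssim L^CB$. We take $a$ so large that each positive power of $a$ occurring below dominates these logarithmic factors.

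For every $N\ge1$ we run a construction on the levels $n\ge n_0$. Here $n_0=0$ if $X$ is bounded, and $n_0=-N$ otherwise. No constant depends on $n$ or $N$.

Choose increasing maximal $r_n$-separated sets $Z_n$. For each $n$, choose a Borel partition of $X$ into *tiles* $Q_z$, $z\in Z_n$, with $B(z,r_n/2)\subset Q_z\subset B(z,r_n)$.

### 3.1 The network

**Lemma 3.1.** *There are increasing families $\mathcal H_n$ of $\lambda$-quasi-arcs, with $\mathcal H_{n_0}=\emptyset$, that have the following properties.*

(i) *Members of $\mathcal H_n$ have diameter at least $\varrho_n$ and mutual distance at least $\varrho_n$.*

(ii) *Each member is divided into consecutive subarcs with diameters in $[r_n/2,r_n]$. The collection $P_n$ of these subarcs is refined by $P_{n+1}$. The set $S_n$ of their endpoints is $r_n/(2\lambda)$-separated.*

(iii) *Put $V_n=Z_n\cup S_n$. Any $x,y\in V_n$ with $d(x,y)\le3r_n$ are joined by a sequence of $\preceq1$ points of $V_{n+1}\cap B(x,Cr_n)$. Consecutive points are either at distance at most $3r_{n+1}$, or are points of $S_{n+1}$ on one member of $\mathcal H_{n+1}$.*

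*If $X$ is geodesic, the arcs can be chosen to be geodesic segments.*

*Proof.* An arc of diameter at least $r/2$ can be divided into subarcs with diameters in $[r/2,r]$. To do so, cut off subarcs of diameter $r/2$ successively and merge the remainder with the last one. This gives (ii) once the arcs are constructed. The separation of $S_n$ follows from (i) and the quasi-arc property.

Suppose level $n$ is constructed, and put $\varrho=\varrho_{n+1}$. For each pair $x\ne y$ in (iii), choose a quasi-arc $\xi$ from $x$ to $y$. Choose a geodesic if $X$ is geodesic. By doubling, these arcs split into $\lesssim1$ classes, each consisting of arcs at mutual distance at least $r_n$.

We process the classes in turn, enlarging a family $\mathcal G$ that initially equals $\mathcal H_n$. Suppose that at most $M$ members of $\mathcal G$ meet any ball of radius $4\lambda r_n$. Initially we may take $M=1$.

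Follow $\xi$ from $x$ to its first point $u$ with $\operatorname{dist}(u,\gamma)\le\varrho$ for some $\gamma\in\mathcal G$, or to $y$ if there is no such point. Call the part traversed a *piece*. If $u$ exists, skip to the last point $u'$ of $\xi$ with $\operatorname{dist}(u',\gamma)\le3\lambda\varrho$. Repeat from $u'$, unless $u'=y$.

Each $\gamma$ is used at most once, so there are at most $M+1$ pieces. Add to $\mathcal G$ those of diameter at least $\varrho$. They are at distance at least $\varrho$ from the previous members. Between any two of them lies a skipped arc of diameter at least $(3\lambda-1)\varrho$, so their mutual distance is also at least $\varrho$.

Processing one class replaces $M$ by at most $C(M+1)$. Thus $M\lesssim1$ throughout. Let $\mathcal H_{n+1}$ be the final family.

We can now travel from $x$ to $y$ inside $B(x,Cr_n)$ using $\lesssim1$ subarcs of members of $\mathcal H_{n+1}$ and $\lesssim1$ jumps of size $\lesssim\varrho$. Indeed, each skipped arc is replaced by a jump to $\gamma$, a subarc of $\gamma$, and a jump back. Each discarded piece is replaced by a jump.

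Move the ends of the subarcs to nearby points of $S_{n+1}$. As in (3.1), replace each jump by $\preceq1$ steps of size at most $3r_{n+1}$ in $V_{n+1}$. Since $V_n\subset V_{n+1}$, this proves (iii). ∎

We write $H_n$ for the union of the members of $\mathcal H_n$.

### 3.2 From gauges to metrics and measures

**Definition 3.2.** A *gauge* with exponents $0<\kappa\le\nu$ is a sequence of functions $\omega_n\colon X\to(0,\infty)$, $n\ge n_0$, such that

- (G1) $|\log\omega_n(x)-\log\omega_n(y)|\le d(x,y)/r_n$;
- (G2) $a^{-\nu}\omega_n\le\omega_{n+1}\le a^{-\kappa}\omega_n$.

For $J\in P_n$, we write $\omega_n(J)$ for the value of $\omega_n$ at the initial point of $J$.

The number $\omega_n(x)$ is the intended diameter of $B(x,r_n)$ in the new metric. We seek pseudometrics $D_N$ satisfying, for $n_0\le n\le N$,

- (D1) $D_N(x,y)\lesssim_a\omega_n(x)$ if $d(x,y)\le r_n$;
- (D2) $D_N(x,y)\gtrsim_a\omega_n(x)$ if $d(x,y)\ge30r_n$.

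**Lemma 3.3.** *Let $a$ be large in terms of $\kappa$. Suppose that (D1) holds for $n=N$. Suppose also that, for all $n\le N$, the endpoints of each $J\in P_n$ have $D_N$-distance $\lesssim_a\omega_n(J)$. Then (D1) holds for all $n_0\le n\le N$.*

*Proof.* Let $M_n$ be the supremum of $D_N(x,y)/\omega_n(x)$ over $x,y\in V_n$ with $d(x,y)\le3r_n$. By (3.1), $M_N\lesssim_a1$.

For $n<N$, use the sequence in Lemma 3.1(iii). Along it, $\omega_{n+1}\lesssim a^{-\kappa}\omega_n(x)$. A step along an arc crosses $\lesssim a^\alpha$ members of $P_{n+1}$, so it costs $\lesssim_a\omega_n(x)$. The short steps together cost $\preceq a^{-\kappa}M_{n+1}\omega_n(x)$. Hence
$$M_n\le C_a+\tfrac12M_{n+1},$$
and $M_n\lesssim_a1$ for all $n$.

For arbitrary $x$, choose $x_j\in Z_j$ with $d(x,x_j)<r_j$. The points $x_j$ and $x_{j+1}$ are joined by $\lesssim_a1$ steps of size at most $3r_{j+1}$ in $V_{j+1}$. Thus $D_N(x_j,x_{j+1})\lesssim_a\omega_j(x)$. Summing by (G2) gives $D_N(x,x_n)\lesssim_a\omega_n(x)$. If $d(x,y)\le r_n$, then $d(x_n,y_n)\le3r_n$, and (D1) follows. ∎

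Limits in $N$ are taken along a fixed free ultrafilter. The limit of a function keeps the name of that function.

**Lemma 3.4.** *Suppose that for each $N$ we have a gauge with fixed exponents and $\omega_0(x_0)=1$, and a pseudometric $D_N$ satisfying (D1) and (D2). Then $\theta=\lim D_N$ belongs to $\mathcal J(X,d)$, and*
$$
\theta(x,y)\asymp_a\omega_n(x)\qquad\text{if }r_{n+1}<d(x,y)\le r_n. \tag{3.2}
$$

(a) *Suppose that for all $x,y$ there are points $z_N$ with $D_N(x,z_N),D_N(z_N,y)\le\frac12D_N(x,y)+o(1)$. Then $\theta$ is geodesic.*

(b) *Let $m$ be a doubling measure. Suppose that for each $N$ we have positive Borel functions $w_n$ with $w_0(x_0)\asymp_a1$ and $w_n(x)\asymp_aw_n(y)\asymp_aw_{n+1}(x)$ whenever $d(x,y)\le r_n$. Suppose also that*
$$
\int_{Q_z}w_{n+1}\,dm=\int_{Q_z}w_n\,dm\qquad(z\in Z_n). \tag{3.3}
$$
*Then there is a doubling measure $\mu$ with $\mu(B(x,r))\asymp_aw_n(x)\,m(B(x,r))$ for $r_{n+1}<r\le r_n$.*

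*Proof.* The normalization, (G1) and (G2) give positive finite limits $\omega_n$. Apply (D1) at level $n$ and (D2) at level $n+2$ to obtain (3.2). By (G2), whenever $t=d(x,y)/d(x,z)\le1$,
$$
t^\nu\lesssim_a\theta(x,y)/\theta(x,z)\lesssim_at^\kappa. \tag{3.4}
$$
So $\theta\in\mathcal J(X,d)$, and $(X,\theta)$ is proper.

(a) By (D2) and (G2), for fixed $x$ and $R$ and all large $N$, the sets $\{z:D_N(x,z)\le R\}$ lie in one bounded set. Thus $z_N$ has a limit $z$, and (D1) shows that $z$ is a $\theta$-midpoint of $x$ and $y$. A complete space with midpoints is geodesic.

(b) Tiles have diameter at most $2r_n$. Iterating (3.3) gives
$$
\int_{B(x,r_n)}w_n\,dm\le\int_{B(x,4r_n)}w_N\,dm\le\int_{B(x,5r_n)}w_N\,dm\le\int_{B(x,8r_n)}w_n\,dm .
$$
Hence the vague limit $\mu$ of $w_Nm$ satisfies $\mu(B(x,5r_n))\asymp_aw_n(x)m(B(x,r_n))$. Use this at levels $n$ and $n+2$. ∎

## 4 Geodesic metrics in the conformal gauge

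We prove Theorem 2.6. Put $\varepsilon=(1-s)/4$ and $\nu=\alpha+1$. We construct a gauge with exponents $s$ and $\nu$. We also construct lengths $\ell(J)>0$, $J\in P_n$, that are additive under refinement and satisfy
$$
a^{-3\varepsilon}\omega_n(J)\le\ell(J)\le a^{-\varepsilon}\omega_n(J). \tag{4.1}
$$
Start with $\omega_{n_0}$ constant. The construction is homogeneous, so this constant can be chosen to give $\omega_0(x_0)=1$.

### 4.1 Construction of the gauge

Suppose level $n$ is constructed, and put $\varrho=\varrho_{n+1}$. On each $J\in P_n$, with initial point $u$, choose *marks* $z_1,\dots,z_a$ with $\operatorname{diam}J[u,z_i]=(i/a)\operatorname{diam}J$. Give them the height
$$h(z_i)=a^{2\varepsilon-1}\ell(J)/\omega_n(J)\in[a^{-1-\varepsilon},a^{-1+\varepsilon}].$$
Since $\operatorname{diam}J[z_i,z_j]\ge|i-j|r_{n+1}/2$, a subarc of diameter $t\lesssim r_n$ contains $\lesssim1+t/r_{n+1}$ marks.

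Let $T=\{x:\operatorname{dist}(x,H_n)<\varrho\}$, and define
$$
\rho_0(x)=\max\Big\{a^{-\nu},\ \sup_{z\text{ a mark}}h(z)e^{-d(x,z)/\varrho}\Big\},\qquad
\rho(x)=\max\Big\{\rho_0(x),\ a^{-s}e^{-\operatorname{dist}(x,T^c)/(2r_{n+1})}\Big\}.
$$
Put $\omega_{n+1}=\rho\,\omega_n$. The function $\log\rho$ is $1/(2r_{n+1})$-Lipschitz, and $a^{-\nu}\le\rho\le a^{-s}$. This gives (G1) and (G2). Moreover,
$$\rho=a^{-s}\ \text{ off }T,\qquad\rho=\rho_0\ \text{ on }H_n,$$
where the second equality holds because $e^{-L^2/2}<a^{-\nu}$.

Let $I$ be a subarc of some $\gamma\in\mathcal H_n$ that is a union of members of $P_{n+1}$ and has diameter $\lesssim r_n$. Let $u\in I$. We claim that
$$
\sum_{J'\in P_{n+1},\,J'\subset I}\omega_{n+1}(J')\preceq\omega_n(u)\Big(a^{-1+\varepsilon}+\sum_{z\in I}h(z)\Big). \tag{4.2}
$$
The term $a^{-\nu}$ in $\rho_0$ contributes $\lesssim a^{\alpha-\nu}\omega_n(u)=a^{-1}\omega_n(u)$ in total. A mark affects $\rho_0$ only within distance $L^2\varrho$, and hence affects $\preceq1$ terms of the sum. A mark outside $I$ that affects the sum lies on $\gamma$, by Lemma 3.1(i). It then lies in a subarc of diameter at most $\lambda L^2\varrho$ adjacent to $I$. There are $\preceq1$ such marks, which proves (4.2).

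For $J\in P_n$, let $\Sigma(J)$ be the left side of (4.2) with $I=J$. Then
$$a^{2\varepsilon}\ell(J)\lesssim\Sigma(J)\preceq a^{2\varepsilon}\ell(J).$$
The upper bound follows from (4.2) and (4.1). For the lower bound, each $J'$ contains $\lesssim1$ marks, and $\omega_{n+1}(J')\gtrsim h(z)\omega_n(J)$ if it contains $z$.

For $J'\in P_{n+1}$, define
$$
\ell(J')=\begin{cases}\ell(J)\,\omega_{n+1}(J')/\Sigma(J)&\text{if }J'\subset J\in P_n,\\ a^{-2\varepsilon}\omega_{n+1}(J')&\text{if }J'\text{ lies on a member of }\mathcal H_{n+1}\setminus\mathcal H_n.\end{cases}
$$
These lengths are additive, and (4.1) holds at level $n+1$.

Put $S=S_{n+1}\cap H_n$. If $u,v\in S$ and $d(u,v)\le4r_n$, then $u$ and $v$ lie on one $\gamma\in\mathcal H_n$. By (4.1), (4.2), the count of marks and the separation of $S$,
$$
\ell(\gamma[u,v])\preceq\omega_n(u)\,d(u,v)/r_n. \tag{4.3}
$$

### 4.2 Absence of shortcuts

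Call $f\colon X\to\mathbb R$ an *$n$-potential* if

- $|f(x)-f(y)|\le\omega_n(x)$ whenever $d(x,y)\le r_n$, and
- $|f(u)-f(v)|\le\ell(J)$ whenever $u,v$ are the endpoints of some $J\in P_n$.

**Lemma 4.1.** *For every $n$-potential $f$ there is an $(n+1)$-potential $f'$ with $f'(x)\in\operatorname{conv}f(B(x,6r_n))$ for all $x$.*

*Proof.* Define $F$ on $S$ by interpolating linearly, with respect to $\ell$, between the values of $f$ at the endpoints of each $J\in P_n$. Then $|F(u)-F(v)|\le\ell(\gamma[u,v])$ for $u,v\in S\cap\gamma$.

For $z\in Z_n$, put $g_z\equiv f(z)$ if $S\cap B(z,2r_n)$ is empty. Otherwise let $g_z$ be a Lipschitz extension of $F|_{S\cap B(z,2r_n)}$ to $X$, truncated to the convex hull of its range. By (4.3), we can take its Lipschitz constant to be $\preceq\omega_n(z)/r_n$. In both cases $g_z$ takes values in $\operatorname{conv}f(B(z,3r_n))$.

Let $\{\varphi_z\}$ be a $C/r_n$-Lipschitz partition of unity subordinate to the balls $B(z,2r_n)$, and put $g=\sum_z\varphi_zg_z$. Then $g=F$ on $S$, and $g(x)\in\operatorname{conv}f(B(x,5r_n))$. By (3.1), $|g_z-f(x)|\lesssim\omega_n(x)$ when $d(x,z)\le3r_n$. Consequently,
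$$
|g(x)-g(y)|\preceq\omega_n(x)\,d(x,y)/r_n\qquad\text{if }d(x,y)\le r_n. \tag{4.4}
$$
For $x\in T$, let $\pi(x)$ be a nearest point of $S$, so that $d(x,\pi(x))\le2\varrho$. Define $f'=g\circ\pi$ on $T$ and $f'=g$ off $T$. The assertion about the values of $f'$ follows.

Let $d(x,y)\le r_{n+1}$. If one of $x,y$ lies outside $T$, then (4.4) gives $|f'(x)-f'(y)|\preceq a^{-1}\omega_n(x)$. This is at most $\omega_{n+1}(x)$, since $\omega_{n+1}(x)\gtrsim a^{-s}\omega_n(x)$.

If both lie in $T$, then $\pi(x)$ and $\pi(y)$ lie on one $\gamma\in\mathcal H_n$. The subarc between them lies in $B(x,C\varrho)$ and consists of $\preceq1$ members $J'$ of $P_{n+1}$. Since $\log\rho_0$ is $1/\varrho$-Lipschitz, each of them satisfies
$$\omega_{n+1}(J')\lesssim\rho_0(x)\omega_n(x)\le\omega_{n+1}(x).$$
By (4.1), $|f'(x)-f'(y)|\preceq a^{-\varepsilon}\omega_{n+1}(x)$. This proves the first condition.

The second condition holds on $H_n$ because $f'=F$ on $S$. The new arcs lie outside $T$. On such an arc, (4.4) bounds the increment of $f'$ over $J'$ by $\preceq a^{-1}\omega_n(J')$, whereas $\ell(J')=a^{-1+2\varepsilon}\omega_n(J')$. ∎

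### 4.3 Completion of the proof of Theorem 2.6

Let $D_N(x,y)$ be the infimum of $\sum_i\max\{\omega_N(x_{i-1}),\omega_N(x_i)\}$ over chains from $x$ to $y$ with steps of size at most $r_N$. Then (D1) holds for $n=N$. By additivity and (4.1), the endpoints of $J\in P_n$ have $D_N$-distance
$$
\lesssim\sum_{J'\in P_N,\,J'\subset J}\omega_N(J')\le a^{3\varepsilon}\ell(J)\le a^{2\varepsilon}\omega_n(J).
$$
So Lemma 3.3 gives (D1).

For (D2), the function $f_n=a^{-4\varepsilon}\omega_n(x)\mathbf 1_{B(x,15r_n)}$ is an $n$-potential, by (G1) and (4.1). Iterating Lemma 4.1 gives an $N$-potential $f_N$ with $f_N(y)\in\operatorname{conv}f_n(B(y,7r_n))$ for all $y$. If $d(x,y)\ge30r_n$, then
$$D_N(x,y)\ge f_N(x)-f_N(y)=a^{-4\varepsilon}\omega_n(x).$$

For fixed $x,y$, almost minimizing chains stay in one bounded set, as in the proof of Lemma 3.4(a). On that set $\omega_N\to0$ uniformly. So these chains contain approximate midpoints. Lemma 3.4 now gives a geodesic $\theta\in\mathcal J(X,d)$, and (3.4) gives (2.1). ∎

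## 5 Prescribing the space-time scaling

Let $(X,d)$ be a proper geodesic space with a doubling measure $m$, normalized as in Section 3. Let $\Phi(x,r)>0$ be a Borel function, defined for $0<r\le\operatorname{diam}X$. Suppose that for some $\beta>0$ and $q>1$, and all $r\le R$:

- (Φ1) $\Phi(x,r)\asymp\Phi(y,r')$ if $d(x,y)\le r$ and $r/2\le r'\le r$;
- (Φ2) $\Phi(x,R)\lesssim(R/r)^\beta\,\Phi(x,r)$;
- (Φ3) $\displaystyle\int_{B(x,R)}\frac{dm(y)}{\Phi(y,r)}\gtrsim\Big(\frac Rr\Big)^q\,\frac{m(B(x,R))}{\Phi(x,R)}$.

**Theorem 5.1.** *Let $\Psi$ be a scale function with lower exponent $\beta$. There are a geodesic metric $\theta\in\mathcal J(X,d)$ and a doubling measure $\mu$ such that*
$$
\frac{\mu(B_d(x,r))}{\Psi(\theta(x,y))}\asymp\frac{m(B_d(x,r))}{\Phi(x,r)}\qquad\text{whenever }r=d(x,y)>0. \tag{5.1}
$$

The same exponent $\beta$ is allowed for $\Phi$ and $\Psi$. This is what gives the endpoint in Theorem 2.5(a).

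*Proof.* If $X$ is bounded, we may first redefine $\Psi(t)=\Psi(1)t^\beta$ for $t\ge1$. Replacing $\Psi$ by the comparable function $t^\beta\sup_{u\le t}\Psi(u)/u^\beta$, we may assume that $\Psi(t)/t^\beta$ is nondecreasing. Put
$$\Phi_n(x)=\sup_{k\le n}a^{-\beta(n-k)}\Phi(x,r_k),$$
with $k\ge0$ if $X$ is bounded. Then $\Phi_n\asymp\Phi(\cdot,r_n)$ by (Φ2), and $\Phi_{n+1}\ge a^{-\beta}\Phi_n$.

Let $\beta_2$ be an upper exponent of $\Psi$, and put $\kappa=\min\{1/4,(q-1)/(4\beta_2)\}$. Use the network of Lemma 3.1 with geodesic arcs. Starting from $W_{n_0}\equiv1$, we construct continuous weights $W_n$ such that $\omega_n=r_nW_n$ is a gauge and $w_n=\Psi(\omega_n)/\Phi_n$ satisfies (3.3). The weight is changed separately in each tile $Q=Q_z$, $z\in Z_n$. Put $r=r_n/200$.

*Step 1: choice of a segment.* If a member of $\mathcal H_n$ meets $B(z,r_n/4)$, choose a subsegment of it of length $r_n/8$ inside $B(z,3r_n/8)$. No other member meets $Q$. If there is no such member, choose any geodesic segment of length $r_n/8$ starting at $z$.

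Within the chosen segment we can find a unit-speed geodesic $\gamma\colon[-3r,3r]\to X$ whose midpoint $o=\gamma(0)$ satisfies $d(o,x_0)>3r$. Then $B(o,3r)\subset Q$. Either $B(o,3r)$ misses $H_n$, or $\gamma$ is part of a member of $\mathcal H_n$ and contains $H_n\cap B(o,3r)$.

Define
$$\tau(y)=d(\gamma(-3r),y)-3r,\qquad\delta(y)=\operatorname{dist}(y,\gamma)/r.$$
The function $\tau$ is $1$-Lipschitz, and $\tau(\gamma(t))=t$. Thus, on $B(o,3r)$,
$$
|\tau(y)|\le d(y,o),\qquad d\big(y,\gamma(\tau(y))\big)\le2r\delta(y). \tag{5.2}
$$
Divide $B(o,r/8)$ into $\lesssim a$ slabs according to the value of $\tau$. By (Φ3), there is $t_0\in[-r/8,r/8]$ such that the slab $E=\{y\in B(o,r/8):|\tau(y)-t_0|\le r_{n+1}\}$ satisfies
$$
\int_E\frac{dm}{\Phi_{n+1}}\gtrsim a^{q-1}\,\frac{m(B(o,r_n))}{\Phi_n(o)}. \tag{5.3}
$$

*Step 2: the new weight.* Put
$$
h(t)=W_n(\gamma(t)),\qquad b(t)=\big(e^{-|t-t_0|/(4r_{n+1})}-a^{-1}\big)^+,\qquad\zeta(t)=(1-4|t|/r)^+ .
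$$
Both $b$ and $\zeta$ are supported in $[-r/4,r/4]$. For $0\le T\le a^{1-2\kappa}$, let $u=Tb-c\zeta$, where $c$ is determined by $\int hu\,dt=0$. Then $0\le c\lesssim T/a$, so $c\le1/2$.

Let $\chi$ and $\chi_1$ be $1/r$-Lipschitz functions with values in $[0,1]$. Choose $\chi$ equal to $1$ on $B(o,r)$ and $0$ off $B(o,2r)$. Choose $\chi_1$ equal to $1$ on $B(o,2r)$ and $0$ off $B(o,3r)$. On $Q$, define
$$
W_{n+1}=W_n\,\big(1+\chi\cdot(u\circ\tau)\big)\,(1+A\chi_1\delta). \tag{5.4}
$$
The pair $(A,T)$ will be chosen on the polygonal path from $(0,0)$ to $(A_0,0)$ to $(A_0,a^{1-2\kappa})$. The constant $A_0$ is fixed in Step 4 and does not depend on $a$.

We have $1/2\le W_{n+1}/W_n\lesssim a^{1-2\kappa}$. This gives (G2) with exponents $\kappa$ and $2$.

To check (G1), note that $|b'|\le(b+a^{-1})/(4r_{n+1})$ and $1+\chi u\ge\frac12+\chi Tb$. Hence the logarithm of the second factor in (5.4) has local Lipschitz constant at most
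$$\frac1{4r_{n+1}}+\frac{C(1+T)}{r}\le\frac1{2r_{n+1}}.$$
The logarithms of the other two factors have Lipschitz constants $\lesssim1/r_n$. Since $X$ is geodesic, (G1) follows. Also $W_n(x_0)=1$ for all $n$, so $\omega_0(x_0)=1$.

*Step 3: conservation of mass.* At $(A,T)=(0,0)$,
$$w_{n+1}=\frac{\Psi(\omega_n/a)}{\Phi_{n+1}}\le\frac{a^{-\beta}\Psi(\omega_n)}{a^{-\beta}\Phi_n}=w_n .$$
At the other end of the path, $\omega_{n+1}\gtrsim a^{-2\kappa}\omega_n$ on $E$. By (5.3),
$$\int_Qw_{n+1}\,dm\gtrsim a^{q-1-2\kappa\beta_2}\int_Qw_n\,dm,$$
and the exponent of $a$ is positive. The intermediate value theorem gives a pair $(A,T)$ for which (3.3) holds. Fix such a pair in each tile.

*Step 4: absence of shortcuts.* Write $\operatorname{Lip}f$ for the pointwise upper Lipschitz constant. Suppose that $f$ is locally Lipschitz and $\operatorname{Lip}f\le W_n$. We construct a locally Lipschitz $f'$ with
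$$
\operatorname{Lip}f'\le W_{n+1},\qquad f'(y)\in\operatorname{conv}f(B(y,r_n)). \tag{5.5}
$$
On tiles with $T=0$ we have $W_{n+1}\ge W_n$, and we keep $f'=f$.

Suppose $T>0$, so that $A=A_0$. Define the homeomorphism $\phi$ of $[-3r,3r]$ by
$$\int_{-3r}^{\phi(t)}h=\int_{-3r}^th(1+u).$$
It is the identity outside $[-r/4,r/4]$. The function $F=f\circ\gamma\circ\phi$ satisfies $\operatorname{Lip}F\le h(1+u)$. On $Q$, put
$$f'=(1-\chi)f+\chi\cdot(F\circ\tau).$$
This has the required range of values.

We claim that $|F(\tau(y))-f(y)|\lesssim r\delta(y)W_n(y)$ when $r\le d(y,o)\le2r$. If $|\tau(y)|\ge r/4$, then $F(\tau(y))=f(\gamma(\tau(y)))$, and (5.2) applies. Otherwise (5.2) gives $\delta(y)\ge3/8$, and the left side is $\lesssim rW_n(y)$. This proves the claim.

By (5.2) and (G1), we also have $h(\tau(y))\le W_n(y)(1+C\delta(y))$. Therefore, on the closed ball of radius $2r$ about $o$,
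$$
\operatorname{Lip}f'\le\chi\,(1+u\circ\tau)\,W_n(1+C\delta)+(1-\chi)W_n+C\delta W_n
\le W_n\big(1+\chi\cdot(u\circ\tau)\big)(1+3C\delta).
$$
Here we used $1+\chi\cdot(u\circ\tau)\ge1/2$. Take $A_0=3C$. Outside this ball, $f'=f$ and $W_{n+1}\ge W_n$. This proves (5.5).

*Step 5: the limit.* Let $D_N(x,y)$ be the infimum of $\int W_N\,ds$ over rectifiable curves from $x$ to $y$. Given $x$ and $n$, start with
$$f_n(y)=e^{-15}W_n(x)\min\{r_n,(15r_n-d(x,y))^+\}.$$
By (G1), $\operatorname{Lip}f_n\le W_n$. Iterating (5.5) gives $f_N$ with $\operatorname{Lip}f_N\le W_N$. This function equals $e^{-15}\omega_n(x)$ at $x$ and vanishes off $B(x,30r_n)$. Thus (D2) holds.

On a member of $\mathcal H_n$, the passage from $W_j$ to $W_{j+1}$, for $j\ge n$, changes the weight only on disjoint segments $\gamma$ of length $3r_j/100$. It preserves the integral over each of them, because $\delta=0$ there and $\int hu=0$. For $J\in P_n$, let $J^+$ be the part of its arc within distance $r_n$ of $J$. It follows that
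$$\int_JW_N\,ds\le\int_{J^+}W_n\,ds\lesssim\omega_n(J).$$
Since (D1) is immediate for $n=N$, Lemma 3.3 gives it for all $n$.

Each $D_N$ is a length metric. Both parts of Lemma 3.4 therefore apply, and they give (5.1). ∎

## 6 Realization of scale functions

### 6.1 Completion of the proof of Theorem 2.4

The relation we need between the old and new structures is
$$
\frac{\mu(B_d(x,d(x,y)))}{\Psi(\theta(x,y))}\asymp\frac{m(B_d(x,d(x,y)))}{d(x,y)^{\beta_0}}\qquad(x\ne y). \tag{6.1}
$$

**Proposition 6.1.** *Suppose that a local $p$-energy satisfies $\mathrm{PI}_p(\beta_0)$ and $\mathrm{cap}_p(\beta_0)$ for a doubling measure $m$. Then $X$ has bounded turning. If $\Psi$ has lower exponent $\beta>\beta_0$, then (6.1) holds for some geodesic $\theta\in\mathcal J(X,d)$ and some doubling $\mu$.*

*Proof.* Suppose that $y\in B(x,r)$, and that $x$ and $y$ lie in different components of the compact ball $\overline B(x,Ar)$. This ball then splits into two disjoint compact sets separating $x$ from $y$. By density and truncation, some $f\in\mathcal C$ equals $1$ on one set and $0$ on the other. Then $\Gamma\langle f\rangle(B(x,Ar))=0$, which contradicts $\mathrm{PI}_p(\beta_0)$. So $X$ has bounded turning.

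Apply Theorem 2.6 with $s=\beta_0/\beta$ to obtain a geodesic metric $d_1$, with balls $B_1$. Put
$$\Phi(x,r)=(\operatorname{diam}_dB_1(x,r))^{\beta_0}.$$
Quasisymmetry gives (Φ1) and $\Phi(x,d_1(x,y))\asymp d(x,y)^{\beta_0}$. Then (2.1) gives (Φ2).

We verify (Φ3) with $q=p$. By (Φ1), we may assume $40r\le R\le\frac12\operatorname{diam}_{d_1}X$. The axioms give $\Gamma\langle f\vee g\rangle\lesssim\Gamma\langle f\rangle+\Gamma\langle g\rangle$. They also show that functions differing by a constant on an open set have the same energy measure there.

Cover $B_1(z,r)$ by boundedly many $d$-balls of comparable size whose doubles lie in $B_1(z,2r)$, and take the maximum of their cutoff functions. This gives $\psi_z\in\mathcal C$, with values in $[0,1]$, such that
$$
\psi_z=1\text{ on }B_1(z,r),\qquad\psi_z=0\text{ off }B_1(z,2r),\qquad\mathcal E(\psi_z)\lesssim\frac{m(B_1(z,r))}{\Phi(z,r)}. \tag{6.2}
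$$
Let $z$ range over a maximal $r$-separated set for $d_1$, and put $k=\lfloor R/(40r)\rfloor$. Define
$$\varphi_j=\max\{\psi_z:d_1(x,z)<R/3+10jr\},\qquad\varphi=\frac1k\sum_{j=1}^k\varphi_j .$$
The measures $\Gamma\langle\varphi_j\rangle$ are carried by disjoint closed shells. Locally, each maximum involves boundedly many functions. Hence
$$
\mathcal E(\varphi)\lesssim k^{-p}\sum_{z\in B_1(x,2R/3)}\mathcal E(\psi_z)\lesssim\Big(\frac rR\Big)^p\int_{B_1(x,R)}\frac{dm}{\Phi(\cdot,r)} .
$$
On the other hand, $\varphi=1$ on $B_1(x,R/3)$. By connectedness, $\varphi=0$ on some ball of radius $R/6$ inside $B_1(x,R)$. Applying $\mathrm{PI}_p(\beta_0)$ on a comparable $d$-ball gives $\mathcal E(\varphi)\gtrsim m(B_1(x,R))/\Phi(x,R)$. This proves (Φ3).

Theorem 5.1 applies to $(X,d_1,m)$. By quasisymmetry and doubling, its conclusion is (6.1). ∎

**Remark 6.2.** The verification of (Φ3) also works for $d$ itself, with $\Phi(x,r)=r^{\beta_0}$. It shows that $\beta_0\ge p$.

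Given a scale function $\Psi$, fix $\beta'>\max\{2,\beta_2\}$ and put
$$\psi(t)=\inf_{u>0}\Psi(u)^{1/\beta'}(1+t/u).$$
This is a concave homeomorphism of $[0,\infty)$, comparable to $\Psi^{1/\beta'}$. So for each $\theta\in\mathcal J(X,d)$,
$$
\theta'=\psi\circ\theta\in\mathcal J(X,d),\qquad(\theta')^{\beta'}\asymp\Psi(\theta). \tag{6.3}
$$

**Lemma 6.3.** *Suppose that an MMD space satisfies $\mathrm{PHI}(\beta_0)$. If (6.1) holds for a geodesic $\theta\in\mathcal J(X,d)$ and a doubling $\mu$, then the space realizes $\Psi$.*

*Proof.* By (6.1), (6.3) and Proposition 2.2(b), the hypothesis of Proposition 2.2(c) holds for $\theta'$ and $\beta'$. So $\mu$ is admissible. The time-changed space with metric $\theta$ satisfies VD. It satisfies EHI by Proposition 2.2(a), and $\mathrm{cap}(\Psi)$ by (6.1) and Proposition 2.2(b). Theorem 2.1 gives $\mathrm{HKE}_f(\Psi)$. ∎

*Proof of Theorem 2.4.* The implications (d)⇒(c)⇒(b) are immediate. Theorem 2.1 and Proposition 2.2(a) give (b)⇒(a).

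Assume (a), and let $\Psi$ have lower exponent $\beta>2$. By [KM, Theorem 2.10], we can change the metric and the measure so that $\mathrm{PHI}(\beta_0)$ holds for some $\beta_0<\beta$. This does not change the conformal gauge or the class of admissible measures. Now apply Theorem 2.1, Proposition 6.1 with $p=2$, and Lemma 6.3. ∎

### 6.2 The endpoint

*Proof of Theorem 2.5.* Every realized $\Psi$ has lower exponent $2$, by [Mu1, Corollary 1.10].

(a) We may assume $\mathrm{PHI}(2)$. Then $d$ is bi-Lipschitz to the intrinsic metric [KM, Proposition 2.11], which is geodesic [St]. So we may assume that $d$ is geodesic. Apply Theorem 5.1 with $\Phi(x,r)=r^2$ and $\beta=q=2$, followed by Lemma 6.3.

(b) Sufficiency is Theorem 2.4. For necessity, write $K$ for the self-similar set, $K_w=F_w(K)$ for its cells, and $r_w$ for their resistance factors. We use the criterion of [KM, Proposition 6.10 and Theorem 6.51]. For $\theta\in\mathcal J(K,d)$ and a Radon measure $\mu$ of full support, it says that $\mu$ is admissible and $(\theta,\mu)$ gives $\mathrm{PHI}(\beta)$ if and only if
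$$
r_w\,\mu(K_w)\asymp(\operatorname{diam}_\theta K_w)^\beta\qquad\text{for all words }w. \tag{6.4}
$$

Suppose that $(\theta,\mu)$ realizes $\Psi$. By Theorem 2.1, the metric $\theta'$ of (6.3) gives $\mathrm{PHI}(\beta')$. Therefore
$$r_w\mu(K_w)\asymp\Psi(\operatorname{diam}_\theta K_w).$$
Assume that $\Psi$ has no lower exponent greater than $2$. We show that $d_{\rm cw}$ is attained.

Put $G(t)=\log\Psi(e^{-t})+2t$. Since $\Psi$ has lower exponent $2$, we have $G(t')\le G(t)+C$ for $0\le t\le t'$. For each integer $j\ge1$ there is $t_j\ge0$ with $G(t_j+j)>G(t_j)-1$. Otherwise $2+1/j$ would be a lower exponent. It follows that
$$
|G(t)-G(t_j)|\le C+1\qquad(t_j\le t\le t_j+j). \tag{6.5}
$$

The maps $F_w$ are similarities of $d$ up to a uniform constant [KM, Lemma 6.11]. Hence a cell and its children have comparable $\theta$-diameters, and we can choose $w=w(j)$ with $\operatorname{diam}_\theta K_w\asymp e^{-t_j}$. Define
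$$
\theta_j(x,y)=\frac{\theta(F_wx,F_wy)}{\operatorname{diam}_\theta K_w},\qquad\mu_j(A)=\frac{\mu(F_w(A))}{\mu(K_w)} .
$$
By (6.5), for each fixed word $v$ and all sufficiently large $j$,
$$
r_v\,\mu_j(K_v)\asymp(\operatorname{diam}_{\theta_j}K_v)^2, \tag{6.6}
$$
with constants independent of $v$ and $j$.

The metrics $\theta_j$ have diameter one and are uniformly quasisymmetric to $d$. Along a subsequence they converge uniformly to some $\theta_\infty\in\mathcal J(K,d)$, and $\mu_j$ converges weakly to some $\mu_\infty$.

The lower bound in (6.6) passes to the limit because $K_v$ is closed. For the upper bound, $K_v$ lies in the interior of a union of boundedly many cells that meet $K_v$ and have comparable $d$-diameters. These cells have comparable resistance factors and comparable $\theta_\infty$-diameters. Applying (6.6) to them gives the upper bound, as in [KM, proof of Proposition 6.18].

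So $\mu_\infty$ has full support, and $(\theta_\infty,\mu_\infty)$ satisfies (6.4) with $\beta=2$. Thus $d_{\rm cw}$ is attained, a contradiction. ∎

## 7 Nonlinear energies

Assume the hypotheses of Theorem 2.8. By Proposition 6.1, $X$ has bounded turning. We first lower the exponent from $\beta_0$ to any $\beta>p$, and then apply Proposition 6.1.

For $p=2$, [KM] uses Hölder continuous cutoff functions at this point. The next lemma gives a substitute directly from $\mathrm{PI}_p$ and $\mathrm{cap}_p$.

### 7.1 Cutoff functions with small oscillation

Put
$$
\mathsf C(x,r)=\frac{m(B(x,r))}{r^{\beta_0}},\qquad\nabla_t\varphi(y)=\operatorname*{osc}_{B(y,t)}\varphi,\qquad E_t(\varphi)=t^{-\beta_0}\int(\nabla_t\varphi)^p\,dm .
$$
Chaining through a net as in (3.1), and using VD, gives
$$
\|\nabla_{Rt}\varphi\|_{L^q(m)}\lesssim R^C\|\nabla_t\varphi\|_{L^q(m)}\qquad(R\ge1,\ 1\le q\le\infty). \tag{7.1}
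$$
A *cutoff for* $(x,r)$ is a function $X\to[0,1]$ that equals $1$ on $B(x,r)$ and $0$ off $B(x,2r)$. For every $t\le r$ there is such a cutoff $\psi$ with
$$
E_t(\psi)\lesssim\mathsf C(x,r). \tag{7.2}
$$
To see this, use a covering as in (6.2) to find $\varphi\in\mathcal C$ with values in $[0,1]$, equal to $1$ on $B(x,1.2r)$ and $0$ off $B(x,1.8r)$, with $\mathcal E(\varphi)\lesssim\mathsf C(x,r)$. Let $\psi(y)$ be its average over $B(y,t/5)$. By $\mathrm{PI}_p(\beta_0)$,
$$\nabla_t\psi(y)^p\lesssim t^{\beta_0}\,\Gamma\langle\varphi\rangle(B(y,Ct))/m(B(y,t)).$$
Integration gives (7.2).

**Lemma 7.1.** *For each $\delta\in(0,1)$ there is an integer $b\ge100$ with the following property. For all $x,r$ and $t=r/b$, some cutoff $\varphi$ for $(x,r)$ satisfies $\nabla_t\varphi\lesssim\delta$ and $E_t(\varphi)\lesssim\mathsf C(x,r)$. The implicit constants do not depend on $\delta$.*

*Proof.* Choose an integer $k\ge\delta^{-p/(p-1)}$. Put $t_j=100^{-j}r$ for $1\le j\le2k$, and $b=100^{2k+1}$.

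Let $Y_j$ be a maximal $t_j$-separated set. Let $\psi_j$ be a cutoff for $(x,r)$ satisfying (7.2) at scale $t_j$. For $z\in Y_j$, put $g_j(z)=\nabla_{2t_j}\psi_j(z)$. By (7.1),
$$
\sum_{z\in Y_j}g_j(z)^p\,\mathsf C(z,t_j)\lesssim\mathsf C(x,r). \tag{7.3}
$$
Call $z\in Y_j$ *good* if $g_j(z)\le\delta$, and *bad* otherwise.

For $z\in Y_j$, let $\psi^1_{j,z}$ and $\psi^2_{j,z}$ be cutoffs for $(z,2t_j)$ and $(z,8t_j)$ satisfying (7.2) at scale $t$. The functions $\nabla_{2t}\psi^1_{j,z}$ and $\nabla_{2t}\psi^2_{j,z}$ vanish outside the respective annuli
$$\{t_j<d(z,\cdot)<5t_j\}\qquad\text{and}\qquad\{7t_j<d(z,\cdot)<17t_j\}.$$
For $u\in\{t,2t\}$, define
$$
\rho_u=\frac1k\sum_{j=1}^{2k}\ \sum_{z\in Y_j\text{ good}}g_j(z)\nabla_u\psi^1_{j,z}\ +\ \frac1k\max_{j,\ z\in Y_j\text{ bad}}\big(\nabla_u\psi^1_{j,z}+\nabla_u\psi^2_{j,z}\big).
$$
By bounded overlap, $\rho_{2t}\lesssim\delta$. Apply Minkowski's inequality to the first term, and bound the $p$-th power of the maximum by the sum of the $p$-th powers. By (7.3),
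$$
t^{-\beta_0}\int\rho_{2t}^p\,dm\lesssim(1+k^{1-p}\delta^{-p})\,\mathsf C(x,r)\lesssim\mathsf C(x,r).
$$

We claim that $\sum_{i\ge1}\rho_t(x_i)\ge1$ for every chain $(x_i)_{i\ge0}$ from $B(x,r)$ to $B(x,2r)^c$ with steps smaller than $t$. If the chain meets $B(z,t_j)$, then it crosses both annuli around $z$. So each $\nabla_t\psi^l_{j,z}$, $l=1,2$, has sum at least $1$ along it.

For each $j$, the intervals $\operatorname{conv}\psi_j(B(z,2t_j))$, taken over the balls $B(z,t_j)$ met by the chain, cover $[0,1]$. Thus the corresponding $g_j(z)$ have sum at least $1$. If at least $k$ levels involve only good points, the first term of $\rho_t$ proves the claim.

Otherwise, choose $k$ levels $j$ and at each of them a bad point $z_j$ such that the chain meets $B(z_j,t_j)$. Put $B_j=B(z_j,20t_j)$. Call one of the $2k$ annuli *blocked* if it meets $B_i$ for a finer chosen level $i$, and assign to it the least such $i$.

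This assignment is injective. A finer ball $B_i$ is too small to meet both annuli of one level. If $B_i$ meets annuli of levels $j<j'<i$, then $B_i\subset B_{j'}$. So $B_{j'}$ already meets the annulus of level $j$, and that annulus is not assigned $i$.

At least $k$ annuli are therefore unblocked, and they are pairwise disjoint. Each contributes at least $1/k$ through the second term of $\rho_t$. This proves the claim.

Let $D(y)$ be the infimum of $\sum_{i\ge1}\rho_t(x_i)$ over chains from $B(x,r)$ to $y$ with steps smaller than $t$. Then $\varphi=(1-D)^+$ is a cutoff for $(x,r)$, and
$$\nabla_{t/2}\varphi(y)\le\sup_{B(y,t/2)}\rho_t\le\rho_{2t}(y).$$
The lemma follows from (7.1). ∎

We will use the following interpolation. Let $Y$ be a maximal $t$-separated set. For $z\in Y$, let $\psi_z\colon X\to[0,1]$ equal $1$ on $B(z,t)$ and $0$ off $B(z,3t)$. Put
$$\mathsf Rf=\sum_zf(z)\psi_z\Big/\sum_z\psi_z .$$
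Then, for $t'\le t$,
$$
\mathsf Rf(y)\in\operatorname{conv}f(B(y,3t)),\qquad\nabla_{t'}\mathsf Rf\lesssim\nabla_{4t}f\cdot\sum_z\nabla_{t'}\psi_z . \tag{7.4}
$$

**Lemma 7.2.** *Let $\beta>p$. There are $\eta>0$ and arbitrarily large integers $a$ with the following property. For all $x,r$, some $\varphi\colon X\to[0,1]$ equals $1$ on $B(x,r)$, vanishes off $B(x,3r)$, and satisfies*
$$
\nabla_{r/a}\varphi\lesssim a^{-\eta},\qquad a^{\beta_0}\int(\nabla_{r/a}\varphi)^\beta\,dm\lesssim a^{-\eta}m(B(x,r)).
$$

*Proof.* Start with the cutoff of Lemma 7.1 for $(x,1.2r)$. Apply $\mathsf R$ successively at the scales $t=r/b,r/b^2,\dots,r/b^{k-1}$, each time using the cutoffs of Lemma 7.1. By (7.1) and (7.4),
$$\|\nabla_{t/b}\mathsf Rf\|_\infty\lesssim\delta\|\nabla_tf\|_\infty,\qquad E_{t/b}(\mathsf Rf)\lesssim E_t(f).$$
For $a=b^k$, the resulting function satisfies $\nabla_{r/a}\varphi\le(C\delta)^k$ and $E_{r/a}(\varphi)\le C^k\mathsf C(x,r)$. It has the required values on $B(x,r)$ and off $B(x,3r)$, by (7.4).

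Choose $\delta$ so small that $C\delta\le1/2$ and $C(C\delta)^{\beta-p}\le1/2$. Then take $\eta=\log2/\log b$. ∎

### 7.2 Lowering the exponent

**Proposition 7.3.** *For each $\beta>p$, there are $\theta\in\mathcal J(X,d)$ and a doubling measure $\mu$ satisfying (6.1) with $\Psi(r)=r^\beta$.*

*Proof.* Use the notation of Section 3, with $a$ as in Lemma 7.2 and $\nu=\eta+(\beta_0+\eta)/\beta$. We construct a gauge for which $w_n=\omega_n^\beta/r_n^{\beta_0}$ satisfies (3.3). Start with $\omega_{n_0}$ constant. By homogeneity we can arrange that $\omega_0(x_0)=1$.

For $z\in Z_n$, let $\psi_z$ be given by Lemma 7.2 for $(z,r_n)$. Put $G=\sum_z\nabla_{2r_{n+1}}\psi_z$. With a large constant $A_1$ independent of $a$, define $\omega_{n+1}=\rho\,\omega_n$, where
$$
\rho(x)=\max\Big\{a^{-\nu},\ A_1\sup_yG(y)e^{-d(x,y)/(2r_{n+1})},\ \sup_{z\in Z_n}T_z\,e^{-\operatorname{dist}(x,B(z,r_n/4))/(2r_{n+1})}\Big\}
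$$
and $0\le T_z\le a^{-\beta_0/(2\beta)}$. Then (G1) and (G2) hold, with some $\kappa>0$ independent of $a$. The parameter $T_z$ affects $\rho$ only on $Q_z$.

In the second term, only points $y$ with $d(x,y)\le\varrho_{n+1}$ matter. So when $T_z=0$, Lemma 7.2 and (7.1) give
$$\int_{Q_z}w_{n+1}\,dm\preceq a^{-\eta}\int_{Q_z}w_n\,dm .$$
At the largest value of $T_z$, the ratio of these two integrals is $\gtrsim a^{\beta_0/2}$. Choose $T_z$ by the intermediate value theorem to obtain (3.3).

Let $\mathcal L_n$ be the set of functions $f$ with $|f(x)-f(y)|\le\omega_n(x)$ whenever $d(x,y)\le r_n$. By (3.1) and (7.4), for $A_1$ large, the operator $\mathsf R$ built from the $\psi_z$ maps $\mathcal L_n$ into $\mathcal L_{n+1}$. Moreover $|\mathsf Rf-f|\lesssim\omega_n$ for $f\in\mathcal L_n$.

Define
$$D_N(x,y)=\sup\Big\{|f(x)-f(y)|:f\in\bigcap_{n_0\le j\le N}\mathcal L_j\Big\}.$$
Then (D1) holds by definition.

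For (D2), start with $f_n=e^{-16}\omega_n(x)\mathbf 1_{B(x,15r_n)}\in\mathcal L_n$, and apply the operators $\mathsf R$ to obtain $f_{n+1},\dots,f_N$. For $n\le j\le N$ we have $|f_N-f_j|\lesssim\omega_j$. Also $0\le f_N\le\omega_n(x)$, and $f_N$ vanishes off $B(x,20r_n)$, which controls the levels $j<n$. Hence a fixed multiple of $f_N$ lies in every $\mathcal L_j$, $n_0\le j\le N$. Since $f_N(x)=e^{-16}\omega_n(x)$, this proves (D2).

Lemma 3.4 completes the proof. ∎

*Proof of Theorem 2.8.* We first show that (6.1), for any $\theta\in\mathcal J(X,d)$ and doubling $\mu$, implies $\mathrm{cap}_p(\Psi)$ and $\mathrm{PI}_p(\Psi)$ for $(\theta,\mu)$. The capacity bound follows from the covering argument for (6.2).

For the Poincaré inequality, let $B=B_d(x,r)$ and $f\in\mathcal C$. For $y\in B$, telescope the $m$-averages of $f$ over $B_d(x,2r)$ and the balls $B_j(y)=B_d(y,2^{-j}r)$, $j\ge0$. These averages converge to $f(y)$, since $f$ is continuous.

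By power quasisymmetry, $\Psi(\operatorname{diam}_\theta B_j(y))\lesssim2^{-j\sigma}\Psi(\operatorname{diam}_\theta B)$ for some $\sigma>0$. Thus $\mathrm{PI}_p(\beta_0)$ and (6.1) give, for a constant $c_B$,
$$
|f(y)-c_B|\lesssim\sum_{j\ge0}\Big(2^{-j\sigma}\,\Psi(\operatorname{diam}_\theta B)\,\frac{\Gamma\langle f\rangle(B_d(y,C2^{-j}r))}{\mu(B_j(y))}\Big)^{1/p}.
$$
Minkowski's inequality, Fubini's theorem and the doubling property of $\mu$ yield
$$\int_B|f-c_B|^p\,d\mu\lesssim\Psi(\operatorname{diam}_\theta B)\,\Gamma\langle f\rangle(B_d(x,C'r)).$$
By quasisymmetry, this implies $\mathrm{PI}_p(\Psi)$ on $\theta$-balls.

Now let $\Psi$ have lower exponent $\beta>p$, and fix $\beta^*\in(p,\beta)$. By Proposition 7.3 and the implication just proved, we can change the metric and measure so that $\mathrm{PI}_p(\beta^*)$ and $\mathrm{cap}_p(\beta^*)$ hold. Apply Proposition 6.1 to this new structure, and use the implication once more. ∎

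## 8 Further remarks and open problems

For $p=2$, Proposition 7.3 gives another proof of the passage from $d_{\rm cw}<\infty$ to $d_{\rm cw}=2$. Thus the use of [KM, Theorem 2.10] in Section 6 can be replaced by the finiteness theorem of [BM, BCM].

Theorem 2.5 reduces the classification of scale functions on the self-similar sets considered there to the attainment problem of [KM]. We do not solve that problem. Without self-similarity or attainment, we leave open which scale functions near $r^2$ are realized.

Theorem 2.8 starts from a Poincaré inequality and a capacity bound. We have not shown that metric doubling and the elliptic Harnack inequality for $p$-harmonic functions suffice when $p\ne2$. Yang [Ya] derives the Poincaré inequality from that Harnack inequality under two-sided capacity bounds and further assumptions.
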